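\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MVC}{\mathrm{MVC}}
\newcommand{\Gs}{\mathcal{G}^\star}
\newcommand{\Hs}{\mathcal{H}^\star}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{Stochastic Minimum Vertex Cover by Voting:\\ a Short Proof of the $3/2$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic vertex cover problem, each edge of a known $n$-vertex graph is realized independently with a known probability of at least $p$. The task is to cover all realized edges with few vertices after querying only a few edges. Derakhshan, Durvasula and Haghtalab [STOC'23] proved that $O(n/\eps p)$ non-adaptive queries suffice for a $(3/2+\eps)$-approximation.

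\smallskip
We give a short, self-contained proof of their theorem using a different algorithm. It samples minimum vertex covers two at a time, and each vertex follows the first pair that agrees about it. The ratio is at most $3/2$, and the expected number of queries is at most $3n/p$. Both bounds come from the fact that a vertex waits for at most two pairs on average.

\smallskip
The algorithm makes $O(\log n)$ calls to a vertex cover oracle in expectation, and the proof also applies to mildly correlated edges.
\end{abstract}

\section{Introduction}

An instance of the \emph{stochastic vertex cover} problem consists of a graph $G=(V,E)$ on $n$ vertices and a probability $p_e\in(0,1]$ for every edge. A hidden subgraph $\Gs$ keeps each edge $e$ independently with probability $p_e$. An algorithm chooses a set of edges to query, learns which of them lie in $\Gs$, and must then output a vertex cover of all of $\Gs$. Its approximation ratio is the expected size of the output divided by the expected size of a minimum vertex cover of $\Gs$. Running time is not restricted. We write $p=\min_e p_e$.

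Behnezhad, Blum and Derakhshan~\cite{BBD22} introduced the problem. They obtained the ratio $2+\eps$ with $O(n/\eps^3p)$ queries and showed that every constant ratio needs $\Omega(n/p)$ queries. Derakhshan, Durvasula and Haghtalab~\cite{DDH23} reached $3/2+\eps$ with $O(n/\eps p)$ queries. Their algorithm combines two $2$-approximations at an instance-dependent threshold. Its analysis divides the vertices into three classes and charges some vertices to others, in one class through an induction over a sorted order. The charging is needed because individual vertices can be chosen almost twice as often as the optimum chooses them.

\begin{question}
Is there a single rule that achieves the factor $3/2$ separately for every vertex?
\end{question}

We give such a rule. It yields the following theorem, whose part~(ii) is the main theorem of~\cite{DDH23} (Theorem~1.1 there), with our algorithm in place of theirs.

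\begin{theorem}\label{thm:main}
The stochastic vertex cover problem has non-adaptive algorithms that output a vertex cover of $\Gs$ with probability $1$ and achieve
\begin{enumerate}
\item[(i)] ratio $3/2$, with at most $3n/p$ queries in expectation;
\item[(ii)] for any $\eps\in(0,1/2]$, ratio $3/2+\eps$, with at most $3n/(\eps p)$ queries in every run.
\end{enumerate}
\end{theorem}

\paragraph{Later Work and Mild Correlations.}
Derakhshan, Saneian and Xun~\cite{DSX25} obtained the ratio $1+\eps$ with a superlinear number of queries, governed by the density of Ruzsa--Szemer\'edi graphs. Van den Brand et al.~\cite{BGP26} then obtained $1+\eps$ with $O(n/\eps^5p)$ queries. For a fixed small $\eps$, their result gives a second proof of Theorem~\ref{thm:main}, up to the constant in the query bound. That proof uses a greedily built seed set, an auxiliary adaptive algorithm, and a concentration inequality for the size of a minimum vertex cover. We do not recover their stronger ratio; our contribution is a much shorter route to $3/2$. Our argument also tolerates $O(n)$ correlated edges, and in that setting $3/2$ is the best ratio possible with linearly many queries~\cite{DDH23}.

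\paragraph{Algorithm Design Overview.}
We keep three ideas from~\cite{DDH23}. The first is to commit to a vertex set $P$ and query the edges it misses. The second is to use covers of simulated realizations in choosing $P$. The third is a counting argument showing that such a cover misses few edges of $G$. Section~\ref{sec:warm} proves what we need of these.

The new step is the choice of $P$. In each round we simulate two covers. An undecided vertex is accepted if it lies in both, is rejected if it lies in neither, and otherwise waits for the next round. A vertex that belongs to the optimum with probability $c$ is then accepted with probability at most $2c^2$. So it is accepted needlessly with probability at most $2c^2(1-c)\le c/2$, which gives the ratio $3/2$. Since all vertices look at the same samples, the two ends of an edge can both be rejected only if some sample misses that edge, which gives the query bound.

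The rule itself is the familiar ``win by two'' rule. It mirrors von Neumann's procedure for unbiasing a coin~\cite{vN51}, which stops at the first pair that disagrees. The argument for edges adapts the classical fact that the solutions of a 2-CNF formula are closed under coordinatewise majority (see~\cite{Sch78}).

\section{Notation}

Let $\MVC$ map each graph to one of its minimum vertex covers, with ties broken in a fixed way. Put
\[
\OPT=\MVC(\Gs),\qquad \opt=\E[|\OPT|],\qquad c_v=\Pr[v\in\OPT],
\]
so that $\sum_v c_v=\opt$. A \emph{sample} is the set $\MVC(\mathcal G)$, where $\mathcal G$ is a fresh, independent simulation of $\Gs$. A sample has the same distribution as $\OPT$ and costs no queries.

A set $X\subseteq V$ \emph{misses} an edge if it contains neither endpoint. We write $m(X)$ for the number of edges of $G$ that $X$ misses.

\section{Warm Up -- A Single Sample}\label{sec:warm}

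To \emph{commit} to a set $P\subseteq V$ means to query the $m(P)$ edges of $H=G[V\setminus P]$, learn the realized subgraph $\Hs$ of $H$, and output $S=P\cup\MVC(\Hs)$.

\begin{observation}\label{obs:commit}
The set $S$ is a vertex cover of $\Gs$, and $|S|\le|\OPT|+|P\setminus\OPT|$.
\end{observation}

\begin{proof}
Every realized edge either meets $P$ or lies in $\Hs$, so $S$ covers it. Since $\OPT\setminus P$ covers $\Hs$, we have $|S|\le|P|+|\OPT\setminus P|=|\OPT|+|P\setminus\OPT|$.
\end{proof}

The next lemma is the counting argument of~\cite[Observation~3.2]{DDH23}, written for expectations.

\begin{lemma}\label{lem:sparse}
$\E[m(\OPT)]\le (n\ln 2)/p$.
\end{lemma}

\begin{proof}
Fix $X\subseteq V$. If $\OPT=X$, then no edge missed by $X$ is realized. Hence $\Pr[\OPT=X]\le(1-p)^{m(X)}\le\exp(-p\,m(X))$. By Jensen's inequality,
\[
\exp\big(p\,\E[m(\OPT)]\big)\le\sum_{X\subseteq V}\Pr[\OPT=X]\exp(p\,m(X))\le 2^n.\qedhere
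\]
\end{proof}

Committing to a single sample $P$ therefore takes few queries. However, it gives $\Pr[v\in P\setminus\OPT]=c_v(1-c_v)$, which is close to $c_v$ when $c_v$ is small. For the ratio $3/2$ we want this probability to be at most $c_v/2$, so we ask for a second sample to confirm the first.

\section{The $3/2$-Approximation Algorithm}

Let $A_1,B_1,A_2,B_2,\dots$ be independent samples, drawn as they are needed. The set $U_i$ holds the vertices that are undecided at the start of round $i$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.} Follow the first pair that agrees.
\begin{enumerate}
\item Set $P=\emptyset$ and $U_1=V$.
\item For $i=1,2,\dots$, as long as $U_i\neq\emptyset$, treat each $v\in U_i$ as follows:
\begin{itemize}
\item if $v$ lies in both $A_i$ and $B_i$, add it to $P$;
\item if $v$ lies in neither, discard it;
\item if $v$ lies in exactly one, put it in $U_{i+1}$.
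\end{itemize}
\item Commit to $P$.
\end{enumerate}
\end{minipage}}
\end{center}

Only Step~3 makes queries. Thus $P$ is independent of $\Gs$, and the algorithm is non-adaptive. We set $U_i=\emptyset$ after the loop ends. Note that $U_i$ depends only on earlier rounds, so it is independent of $(A_i,B_i)$.

An undecided vertex $v$ stays undecided for another round with probability $2c_v(1-c_v)\le1/2$. Hence the loop ends with probability $1$, and
\begin{equation}\label{eq:two}
\sum_{i\ge1}\Pr[v\in U_i]\le\sum_{i\ge1}2^{1-i}=2.
\end{equation}

\section{The Analysis}

We apply~\eqref{eq:two} once to bound the number of queries and once to bound the size of the output.

\begin{lemma}\label{lem:query}
The set $P$ in Algorithm~1 satisfies $\E[m(P)]\le4\,\E[m(\OPT)]$.
\end{lemma}

\begin{proof}
Suppose that $P$ misses the edge $e=uv$, and consider the last round $i$ with $u,v\in U_i$. Neither endpoint is ever added to $P$. So one of them is discarded in round $i$ and lies in neither $A_i$ nor $B_i$, while the other lies in at most one of these sets. Thus $A_i$ or $B_i$ misses $e$. By a union bound, independence, and~\eqref{eq:two},
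\[
\Pr[P\text{ misses }e]\le\sum_{i\ge1}\Pr[u,v\in U_i]\cdot\Pr[A_i\text{ or }B_i\text{ misses }e]\le 2\cdot2\Pr[\OPT\text{ misses }e].
\]
Summing over $e\in E$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:size}
The set $P$ in Algorithm~1 satisfies $\E[|P\setminus\OPT|]\le\opt/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:two}, $\Pr[v\in P]=\sum_{i\ge1}\Pr[v\in U_i]\cdot c_v^2\le2c_v^2$. Since $P$ and $\OPT$ are independent and $c_v(1-c_v)\le1/4$,
\[
\Pr[v\in P\setminus\OPT]\le2c_v^2(1-c_v)\le c_v/2.
\]
Summing over $v\in V$ proves the lemma.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main} (restated).}
\emph{(i) Algorithm~1 outputs a vertex cover of $\Gs$ of expected size at most $\frac32\opt$, using at most $3n/p$ queries in expectation. (ii) For $\eps\in(0,1/2]$, a non-adaptive variant outputs one of expected size at most $(\frac32+\eps)\opt$, and never uses more than $3n/(\eps p)$ queries.}

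\begin{proof}
(i) Observation~\ref{obs:commit} and Lemma~\ref{lem:size} show that the output is a vertex cover of the stated expected size. Lemmas~\ref{lem:sparse} and~\ref{lem:query} give $\E[m(P)]\le(4\ln2)\,n/p\le3n/p$.

(ii) Repeat Steps~1 and~2 with fresh samples until $m(P)\le3n/(\eps p)$, and only then commit. By Markov's inequality, each attempt succeeds with probability at least $1-\eps$. The final set $P$ is independent of $\Gs$ and is distributed as a single attempt conditioned on success. This conditioning multiplies the mean of a nonnegative variable by at most $1/(1-\eps)$, so
\[
\E[|P\setminus\OPT|]\le\frac{\opt}{2(1-\eps)}\le\Big(\frac12+\eps\Big)\opt .
\]
Observation~\ref{obs:commit} finishes the proof.
\end{proof}

The main theorem is now proved. The next two sections check that the extensions of the upper bound in~\cite{DDH23} carry over.

\section{Working with a Vertex Cover Oracle}

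The algorithm of~\cite{DDH23} needs the values $c_v$, and Section~6 of that paper estimates them with polynomially many calls to $\MVC$. Algorithm~1 never uses these values, so there is nothing to estimate.

\begin{remark}
Both algorithms in Theorem~\ref{thm:main} make $O(\log n)$ calls to $\MVC$ in expectation.
\end{remark}

\begin{proof}
Round $i$ takes place with probability at most $\min(1,n2^{1-i})$, so the expected number of rounds is at most $\lceil\log_2n\rceil+2$. Each round makes two calls, and Step~3 makes one. In part~(ii), attempt $j$ is started with probability at most $2^{1-j}$ and uses fresh samples, so the expected total at most doubles.
\end{proof}

\begin{remark}
Given only an $\alpha$-approximate vertex cover oracle $\mathcal O$, Theorem~\ref{thm:main} holds with both ratios multiplied by $\alpha$.
\end{remark}

\begin{proof}
Compute the samples with $\mathcal O$. As in~\cite{DDH23}, extend $\Hs$ by a fresh simulation of the edges outside $H$, let $M$ be the cover that $\mathcal O$ returns for this graph, and output $P\cup M$. This set covers $\Gs$. Given any value of $P$, the extended graph is distributed as $\Gs$, so $M$ is independent of $P$ and distributed as a sample. The proofs of Lemmas~\ref{lem:sparse}, \ref{lem:query} and~\ref{lem:size} did not use minimality, so they apply with $M$ in place of $\OPT$. The proof of the theorem then goes through, because $|P\cup M|=|M|+|P\setminus M|$ and $\E[|M|]\le\alpha\cdot\opt$.
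\end{proof}

\section{The Bound Under Mild Correlation}

Suppose now that $E$ is the disjoint union of $E_1$ and $E_2$. The edges of $E_1$ are mutually independent, each realized with probability at least $p$, while those of $E_2$ may depend arbitrarily on all other edges. Samples are computed from the joint distribution. With $|E_2|=O(n)$, this includes the mildly correlated graphs of~\cite[Definition~7.1]{DDH23}.

\begin{remark}
In this setting, Theorem~\ref{thm:main} holds with query bounds $q$ in part~(i) and $q/\eps$ in part~(ii), where $q=3n/p+4|E_2|$. Algorithm~1 does not need to know the partition.
\end{remark}

\begin{proof}
The proof of the theorem used independence between edges only in Lemma~\ref{lem:sparse}. The argument for that lemma still shows that $\OPT$ misses at most $(n\ln2)/p$ edges of $E_1$ in expectation. Hence $\E[m(\OPT)]\le(n\ln2)/p+|E_2|$, and Lemma~\ref{lem:query} gives $\E[m(P)]\le q$. The rest is unchanged.
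\end{proof}

\begin{thebibliography}{BGP+26}

\bibitem[BBD22]{BBD22}
S.~Behnezhad, A.~Blum, and M.~Derakhshan.
Stochastic vertex cover with few queries.
In \emph{SODA}, 2022. arXiv:2112.05415.

\bibitem[BGP+26]{BGP26}
J.~van den Brand, I.~L.~G{\o}rtz, C.~Pabbaraju, D.~Panigrahi, C.~Stein, M.~Stouras, O.~Svensson, and A.~Vakilian.
An optimal algorithm for stochastic vertex cover.
In \emph{STOC}, 2026. arXiv:2603.27795.

\bibitem[DDH23]{DDH23}
M.~Derakhshan, N.~Durvasula, and N.~Haghtalab.
Stochastic minimum vertex cover in general graphs: a $3/2$-approximation.
In \emph{STOC}, 2023. arXiv:2302.02567.

\bibitem[DSX25]{DSX25}
M.~Derakhshan, M.~Saneian, and Z.~Xun.
Query complexity of stochastic minimum vertex cover.
In \emph{ITCS}, LIPIcs 325, Article 41, 2025.

\bibitem[Sch78]{Sch78}
T.~J.~Schaefer.
The complexity of satisfiability problems.
In \emph{STOC}, 1978.

\bibitem[vN51]{vN51}
J.~von Neumann.
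Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.

\end{thebibliography}

\end{document}
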